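\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[]{Short proofs of limit theorems for locally stationary functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 62G20, 62M10}

\begin{abstract}
This note gives short, self-contained proofs of the three theorems of Kurisu (2021) on kernel estimation for locally stationary functional time series: the rate for the local covariance operator, the central limit theorem for the local mean, and the consistency of the long-run covariance estimator. The first two rest on one variance inequality with a two-line proof. It reduces the central limit theorem directly to the case of bounded independent real variables, so that no limit theorem for $m$-dependent sequences or martingales is needed. The third requires one more elementary inequality. The proofs also sharpen the covariance rate and show that second moments suffice for long-run covariance estimation.

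\medskip

\noindent
\textit{Keywords}: central limit theorem, functional time series, local stationarity, long-run covariance
\end{abstract}

\maketitle

\section{Introduction}

Inference for a time series of curves usually starts from its mean, its covariance operator and its long-run covariance; see \cite{Bo00} and \cite{HoKo12} for background. For stationary series that are $L^p$-$m$-approximable, the sample covariance operator was analyzed by \cite{HoKo10}, and the sample mean and the long-run covariance by \cite{HoKoRe13}.

When the distribution drifts over time, stationarity can be replaced by the local stationarity of \cite{Da97}, which \cite{vaEi18} carried over to functional data. In this framework \cite{Ku21} studies kernel-weighted versions of the three estimators. The principal results of that paper are a convergence rate for the covariance operator (Theorem 3.1 there) and a central limit theorem (CLT) for the mean (Theorem 3.2). They are complemented by a consistency theorem for the long-run covariance (Theorem 3.3).

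The proofs in \cite{Ku21} follow the stationary ones. The CLT passes through an $m$-dependent approximation, a Karhunen--Lo\`eve truncation for each $m$, the CLT for $m$-dependent sequences, and two further limits that undo the approximations. Related theorems have been proved by other routes. \cite{CeHo17} use martingale approximation in the spirit of \cite{Go69} for stationary functional data. \cite{KlVoWa16} treat weighted scalar sums through a CLT for $m$-dependent random fields. For nonstationary series, \cite{He26} starts from a strong Gaussian approximation, and \cite{HeRo26} use big and small blocks under moments of order greater than two. For long-run covariance estimators and related quadratic forms we mention \cite{deDa00}, \cite{LiWu10} and \cite{va20}. These works have different aims and are in several respects more general.

Our purpose is to prove all three theorems of \cite{Ku21} with less machinery. The basic tool is a variance bound (Lemma \ref{lem:var}) that is linear in the $L^2$-norms of the summands. It shows that an error which is small \emph{on average} is negligible as soon as its dependence coefficients have a bounded sum; the coefficients themselves need not be small. We may therefore cut time into adjacent blocks and condition each observation on the innovations of its own block. The approximation is poor at the start of a block but good on average, and the resulting blocks are exactly independent. The same bound gives tightness and the covariance rate. Beyond basic measure theory, we use only Lindeberg's theorem for independent real variables and Prokhorov's theorem.

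For the long-run covariance, we split each lagged product into a product of independent factors and a remainder that is summable over the lags. The products are almost orthogonal (Lemma \ref{lem:quad}), and dominated convergence handles the remainders. This argument needs neither the fourth moments nor the additional decay condition assumed in \cite{Ku21}. It does need the lag window to be continuous at zero. That hypothesis is used but not stated in \cite{Ku21}, and the result is false without it (Remark \ref{rem:K2}).

Most of the ingredients are known. Conditioning on finitely many innovations, and the covariance bound behind Lemma \ref{lem:var}, go back at least to \cite{Ib62} and \citet[Section 21]{Bi68}. Blocking is due to \cite{Be27}. It is combined with truncation and conditioning in \cite{BeLiWu14}, and \cite{MiSt23} decouple consecutive blocks to obtain Gaussian approximations under stronger moment conditions. The stability of approximability under tensor products is from \cite{HoKo10}. Our proof of the covariance rate keeps the three-term decomposition of \cite{Ku21} and simplifies its stochastic term. A version of the splitting of lagged products is also used there, for large lags and within an $m$-dependent approximation. Our contribution is the direct arrangement of these ideas, together with Lemma \ref{lem:quad}, for which we know no reference.

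Section \ref{sec:set} fixes the model. Section \ref{sec:main} states the theorems, numbered as in \cite{Ku21}, and Section \ref{sec:app} treats unknown means. The proofs are in Appendix \ref{app:proofs}, and the two lemmas are proved in Appendix \ref{app:lem}.

\subsection{Notations}
Let $H=L^2([0,1]^d)$. The Hilbert--Schmidt operators on $H$ form a separable Hilbert space $\cS$. We identify each of them with its kernel, so that $\|\cdot\|_{\cS}$ is the $L^2$-norm of the kernel. It dominates the operator norm $\|\cdot\|_{\mathcal L}$. A star denotes the adjoint. The operator $x\otimes y$ has kernel $x(s_1)y(s_2)$ and norm $\|x\otimes y\|_{\cS}=\|x\|\|y\|$. For a random element $Y$ of any separable Hilbert space, put $v_p(Y)=(E\|Y\|^p)^{1/p}$. The constants implied by $\lesssim$ may depend on the model, the kernels and the fixed time point $u$, but not on $T$ or on summation indices.

\section{Settings}\label{sec:set}

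We work in the model of \cite{Ku21}.

\subsection{Local stationarity}

\begin{definition}\label{def:ls}
An $H$-valued array $\{X_{t,T}\}_{t=1}^T$ is locally stationary with exponent $\rho$ if for every $u\in[0,1]$ there is a strictly stationary sequence $\{X_t^{(u)}\}_{t\in\Z}$ such that
\[
\|X_{t,T}-X_t^{(u)}\|\le\Big(\Big|\frac tT-u\Big|+\frac1T\Big)U_{t,T}^{(u)}\quad\text{a.s.},\qquad 1\le t\le T,
\]
where the $U_{t,T}^{(u)}$ are positive and $\sup_{u,t,T}E[(U_{t,T}^{(u)})^\rho]<\infty$.
\end{definition}

\subsection{Dependence structure}

Suppose that $X_t^{(u)}=f_u(\varepsilon_t,\varepsilon_{t-1},\dots)$, where $f_u$ is measurable and the innovations $\varepsilon_i$ are i.i.d. For $k\ge0$, let $X_{k,t}^{(u)}$ be obtained from $X_t^{(u)}$ by replacing $(\varepsilon_i)_{i\le t-k}$ with a copy independent of all the innovations. Put
\[
\delta_{k,p}=v_p\big(X_t^{(u)}-X_{k,t}^{(u)}\big),\qquad \delta_k=\delta_{k,2}.
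\]
These numbers do not depend on $t$. The sequence is \emph{$L^p$-$m$-approximable} if $v_p(X_0^{(u)})<\infty$ and $\sum_k\delta_{k,p}<\infty$.

Let $\cF_t=\sigma(\varepsilon_i:i\le t)$. On square integrable functions of the innovations with values in a separable Hilbert space, define the orthogonal projections
\[
P_t=E[\,\cdot\mid\cF_t],\qquad E_s=E[\,\cdot\mid\varepsilon_{s+1},\varepsilon_{s+2},\dots],\qquad Q_s=\mathrm{Id}-E_s.
\]
Each $P_t$ and $E_s$ integrates out a set of independent coordinates. By Fubini's theorem all these operators commute, and $E_s$ maps an $\cF_t$-measurable variable to a function of $\varepsilon_{s+1},\dots,\varepsilon_t$.

If $\varphi(X_t^{(u)})$ is square integrable, then
\begin{equation}\label{eq:coupling}
v_2\big(Q_{t-k}\,\varphi(X_t^{(u)})\big)\le v_2\big(\varphi(X_t^{(u)})-\varphi(X_{k,t}^{(u)})\big),
\end{equation}
because the variable on the left is the conditional expectation, given $\cF_t$, of the one on the right. In particular, the left side is at most $\delta_k$ when $\varphi$ is $1$-Lipschitz.

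\section{Main results}\label{sec:main}

Throughout, $u$ is fixed and $h=h_T\to0$ is a positive bandwidth.

\subsection{Estimation of local covariance operators}

\begin{assumption}\label{ass:4}
Definition \ref{def:ls} holds with some $\rho\ge2$, and $\{X_t^{(u)}\}$ is centered and $L^4$-$m$-approximable.
\end{assumption}

\begin{assumption}\label{ass:K1}
The function $K_1:\mathbb R\to\mathbb R$ is Lipschitz, vanishes outside $[-C_1,C_1]$ and has integral one.
\end{assumption}

The kernel need not be symmetric or nonnegative. Write $K_{1,h}(x)=K_1(x/h)$ and
\[
C_u=E[X_0^{(u)}\otimes X_0^{(u)}],\qquad
\hat C_u=\frac1{Th}\sum_{t=1}^TK_{1,h}\Big(u-\frac tT\Big)X_{t,T}\otimes X_{t,T}.
\]

\begin{theorem}\label{thm:1}
If Assumptions \ref{ass:4} and \ref{ass:K1} hold and $u\in[C_1h,1-C_1h]$, then
\[
E\|\hat C_u-C_u\|_{\cS}\lesssim h+\frac1{\sqrt{Th}}+\frac1{Th}.
\]
In particular, $\|\hat C_u-C_u\|_{\mathcal L}=O_P\big(h+(Th)^{-1/2}+(Th^2)^{-1}\big)$.
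\end{theorem}

The second assertion is the bound of \cite{Ku21}. The first shows that its last term can be dropped when $Th\ge1$.

\subsection{Asymptotic normality of locally weighted sample means}

From here on we need only second moments.

\begin{assumption}\label{ass:2}
Definition \ref{def:ls} holds with some $\rho\ge2$, and $\{X_t^{(u)}\}$ is centered and $L^2$-$m$-approximable.
\end{assumption}

For $k\ge0$ let $\Gamma_k=E[X_k^{(u)}\otimes X_0^{(u)}]$. Since $E_0X_k^{(u)}$ is centered and independent of $X_0^{(u)}$,
\begin{equation}\label{eq:Gamma}
\Gamma_k=E\big[(Q_0X_k^{(u)})\otimes X_0^{(u)}\big],\qquad \|\Gamma_k\|_{\cS}\le\delta_k\,v_2(X_0^{(u)}).
\end{equation}
Hence the long-run covariance $c^{(u)}=\Gamma_0+\sum_{k\ge1}(\Gamma_k+\Gamma_k^*)$ converges absolutely in $\cS$. Put
\[
\bar X_T^{(u)}=\frac1{Th}\sum_{t=1}^TK_{1,h}\Big(u-\frac tT\Big)X_{t,T},\qquad \kappa=\int K_1^2(z)\,dz.
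\]

\begin{theorem}\label{thm:2}
Let Assumptions \ref{ass:K1} and \ref{ass:2} hold, and let $Th\to\infty$ and $Th^3\to0$. For every $u\in(0,1)$,
\[
\sqrt{Th}\,\bar X_T^{(u)}\stackrel{d}{\to}G^{(u)}\quad\text{in }H,
\]
where $G^{(u)}$ is centered Gaussian with covariance kernel $\kappa\,c^{(u)}$.
\end{theorem}

The lag-window estimator of $c^{(u)}$ is
\begin{align*}
\hat c^{(u)}&=\hat\gamma_0+\sum_{k=1}^{T-1}K_2(k/b)\,(\hat\gamma_k+\hat\gamma_k^*),\\
\hat\gamma_k&=\frac1{Th}\sum_{j=k+1}^TK_{1,h}\Big(u-\frac jT\Big)\big(X_{j,T}-\bar X_T^{(u)}\big)\otimes\big(X_{j-k,T}-\bar X_T^{(u)}\big).
\end{align*}

\begin{assumption}\label{ass:K2}
The lag window $K_2$ is a bounded, compactly supported function with $K_2(0)=1$. The bandwidths satisfy $b\to\infty$, $b/(Th)\to0$ and $Th^3\to0$.
\end{assumption}

\begin{theorem}\label{thm:3}
Let Assumptions \ref{ass:K1}, \ref{ass:2} and \ref{ass:K2} hold. For every $u\in(0,1)$,
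\begin{equation}\label{eq:thm3}
E\Big\|\hat c^{(u)}-\Gamma_0-\sum_{k\ge1}K_2(k/b)(\Gamma_k+\Gamma_k^*)\Big\|_{\cS}\to0.
\end{equation}
If $K_2$ is continuous at zero, then $E\|\hat c^{(u)}-c^{(u)}\|_{\cS}\to0$, and so
\[
\iint\big\{\hat c^{(u)}(s_1,s_2)-c^{(u)}(s_1,s_2)\big\}^2\,ds_1\,ds_2\stackrel{p}{\to}0.
\]
\end{theorem}

\begin{remark}\label{rem:K2}
Theorem 3.3 of \cite{Ku21} also assumes $L^4$-$m$-approximability, $\rho=4$ and $k\delta_k\to0$. It does not list continuity of $K_2$ at zero, but Step 4-4 of its proof uses this property, and \cite{HoKoRe13} assume continuity explicitly. The hypothesis cannot simply be omitted. Take $K_2=1_{\{0\}}$ and $X_{t,T}(s)=\varepsilon_t+\varepsilon_{t-1}$ with standard normal innovations. Then \eqref{eq:thm3} shows that $\hat c^{(u)}$ tends to the constant $2$, whereas $c^{(u)}=4$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Estimation of local mean functions}

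Consider observations $X_{t,T}=\mu(t/T)+\zeta_{t,T}$, where $\mu:[0,1]\to H$ is Lipschitz and $\{\zeta_{t,T}\}$ satisfies Assumption \ref{ass:2}. Define $\Gamma_k$ and $c^{(u)}$ from $\{\zeta_t^{(u)}\}$.

\begin{proposition}\label{prop:mean}
Let Assumption \ref{ass:K1} hold, $u\in(0,1)$ and $Th\to\infty$. Then
\[
E\|\bar X_T^{(u)}-\mu(u)\|^2\lesssim h^2+\frac1{Th}.
\]
If also $Th^3\to0$, then $\sqrt{Th}\,(\bar X_T^{(u)}-\mu(u))\stackrel{d}{\to}G^{(u)}$. Under Assumption \ref{ass:K2}, the conclusions of Theorem \ref{thm:3} hold as well.
\end{proposition}

\subsection{Two sample problems}

Take two independent samples of this type, with sizes $T_i$, mean functions $\mu_i$, long-run covariances $c_i$ and local means $\bar X_i$, $i=1,2$. Suppose that $T_1/(T_1+T_2)\to\vartheta\in(0,1)$, $T_1h\to\infty$ and $T_1h^3\to0$. If $\mu_1(u)=\mu_2(u)$, then Proposition \ref{prop:mean} and the continuous mapping theorem give
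\[
\frac{T_1T_2h}{T_1+T_2}\|\bar X_1-\bar X_2\|^2\stackrel{d}{\to}\|G\|^2,
\]
where $G$ is centered Gaussian with covariance $\kappa\{(1-\vartheta)c_1+\vartheta c_2\}$. This is the null limit in \citet[Section 4.2]{Ku21}. By Proposition \ref{prop:mean}, its covariance can be estimated consistently without fourth moments.

\section{Concluding remarks}

In the proof of the CLT, the reduction to independent blocks uses only that the weights are bounded and supported on an interval of length $O(Th)$. The smoothness of $K_1$ serves to identify the limiting variance. As in \cite{Ku21}, all results are pointwise in $u$. We have not addressed uniformity in $u$ or the speed of the Gaussian approximation.

\appendix

\section{Proofs}\label{app:proofs}

Write $n=Th$, $X_t=X_t^{(u)}$ and $w_t=K_1((uT-t)/n)$ for $t\in\Z$. We may assume $h\le1$ and $u\in[C_1h,1-C_1h]$, as holds for large $T$ when $u\in(0,1)$. The weights are bounded and vanish outside
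\[
I=\{t\in\Z:|t-uT|<C_1n\}\subset\{1,\dots,T\},\qquad |I|\lesssim n+1.
\]
Since $\rho\ge2$, Definition \ref{def:ls} gives
\begin{equation}\label{eq:freeze}
v_2(X_{t,T}-X_t)\lesssim h+1/T\qquad\text{for }1\le t\le T,\ |t-uT|<2C_1n.
\end{equation}
On an interval, a Lipschitz function $g$ oscillates by at most the integral of $|g'|$ over that interval. Its Riemann sums of mesh $1/n$ therefore have error at most $n^{-1}\int|g'|$. Taking $g=K_1$ and $g=K_1^2$ gives
\begin{equation}\label{eq:riemann}
\frac1n\sum_tw_t=1+O(1/n),\qquad \frac1n\sum_tw_t^2=\kappa+O(1/n).
\end{equation}

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The map $\varphi(x)=x\otimes x$ satisfies
\begin{equation}\label{eq:tensor}
\|\varphi(x)-\varphi(y)\|_{\cS}\le(\|x\|+\|y\|)\|x-y\|.
\end{equation}
Write
\[
\hat C_u-C_u=\frac1n\sum_{t\in I}w_t\{\varphi(X_{t,T})-\varphi(X_t)\}+\frac1n\sum_{t\in I}w_t\{\varphi(X_t)-C_u\}+\Big(\frac1n\sum_{t\in I}w_t-1\Big)C_u.
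\]
By \eqref{eq:tensor}, the Cauchy--Schwarz inequality and \eqref{eq:freeze}, each term of the first sum has expected norm $O(h+1/T)$. By \eqref{eq:tensor} and \eqref{eq:coupling}, Lemma \ref{lem:var} applies in $\cS$ to the second sum, with $\theta_k=2v_4(X_0)\delta_{k,4}$. Using \eqref{eq:riemann} for the last term, we obtain
\[
E\|\hat C_u-C_u\|_{\cS}\lesssim\frac{n+1}n\Big(h+\frac1T\Big)+\frac{\sqrt{n+1}}n+\frac1n\lesssim h+\frac1{\sqrt n}+\frac1n.
\]
The second assertion follows from Markov's inequality, since $1/n\le1/(Th^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $S_T=n^{-1/2}\sum_tw_tX_t$. We may assume $n\ge1$. Then \eqref{eq:freeze} and Lemma \ref{lem:var} give
\begin{equation}\label{eq:mean}
v_2\big(\sqrt n\,\bar X_T^{(u)}-S_T\big)\lesssim\sqrt n\,h,\qquad v_2(S_T)\lesssim1.
\end{equation}
As $nh^2\to0$, it suffices to prove the theorem for $S_T$. Fix a unit vector $x\in H$ and put $Y_t=\langle X_t,x\rangle$.

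\smallskip
(Step 1: variance.) The numbers $n^{-1}\sum_tw_tw_{t+k}$ are bounded uniformly in $k$ and $T$. For fixed $k$ they tend to $\kappa$, by \eqref{eq:riemann} and $|w_{t+k}-w_t|\lesssim|k|/n$. By \eqref{eq:Gamma} and dominated convergence,
\[
E\langle S_T,x\rangle^2=\sum_{k\in\Z}E[Y_0Y_k]\,\frac1n\sum_tw_tw_{t+k}\to\kappa\langle c^{(u)}x,x\rangle=:\sigma^2.
\]

(Step 2: independent blocks.) Let $L=\lceil n^{1/5}\rceil$, and let $\tau(t)$ be the largest multiple of $L$ strictly below $t$. Truncate $Y_t$ and condition it on its own block:
\[
Y_t'=\max\{-L,\min\{Y_t,L\}\},\qquad \tilde Y_t=E_{\tau(t)}Y_t'.
\]
The centered block sums
\[
\xi_i=\frac1{\sqrt n}\sum_{iL<t\le(i+1)L}w_t\big(\tilde Y_t-E\tilde Y_t\big)
\]
depend on disjoint sets of innovations, so they are independent. They satisfy $|\xi_i|\lesssim L^2/\sqrt n\to0$.

The error $R_t=Y_t-\tilde Y_t=Q_{\tau(t)}Y_t+E_{\tau(t)}(Y_t-Y_t')$ is $\cF_t$-measurable, and $Q_sR_t=Q_sY_t-E_{\tau(t)}Q_sY_t'$. Both $Y_t$ and $Y_t'$ are $1$-Lipschitz functions of $X_t$, so \eqref{eq:coupling} gives
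\[
v_2(Q_{t-k}R_t)\le2\delta_k,\qquad v_2(R_t)\le\delta_{t-\tau(t)}+v_2(Y_0-Y_0').
\]
The window $I$ meets $O(n/L)$ blocks, and within each block the terms $\delta_{t-\tau(t)}$ add up to at most $\sum_k\delta_k$. Hence Lemma \ref{lem:var} yields
\[
E\Big(\langle S_T,x\rangle-\sum_i\xi_i\Big)^2\lesssim\frac1n\sum_{t\in I}v_2(R_t)\lesssim\frac1L+v_2(Y_0-Y_0')\to0.
\]
In particular $\sum_iE\xi_i^2\to\sigma^2$. By Lindeberg's theorem \cite[Section 7]{Bi68}, sums of independent centered variables converge in law to $N(0,\sigma^2)$ if their total variance tends to $\sigma^2$ and the summands are bounded by constants tending to zero. (The case $\sigma=0$ is trivial.) Therefore $\langle S_T,x\rangle\stackrel{d}{\to}N(0,\sigma^2)$.

\smallskip
(Step 3: tightness.) Fix an orthonormal basis of $H$, and let $\Pi_N$ be the projection that deletes the first $N$ coordinates. It is $1$-Lipschitz, so \eqref{eq:coupling} and Lemma \ref{lem:var} give, with a constant independent of $N$,
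\[
\sup_TE\|\Pi_NS_T\|^2\lesssim v_2(\Pi_NX_0)\to0\qquad(N\to\infty).
\]
Choose $0=N_0<N_1<\cdots$ with $\sum_iv_2(\Pi_{N_i}X_0)<\infty$, and let $\Phi(y)=\sum_i\|\Pi_{N_i}y\|^2$. The sublevel sets of $\Phi$ are ellipsoids whose axes tend to zero, so they are compact. Since $\sup_TE\Phi(S_T)<\infty$, Markov's inequality shows that $\{S_T\}$ is tight.

By Prokhorov's theorem \cite[Section 6]{Bi68}, every subsequence of a tight sequence has a weakly convergent subsequence. By Step 2, any limit $G$ satisfies $\langle G,x\rangle\sim N(0,\kappa\langle c^{(u)}x,x\rangle)$ for all $x$. These marginals determine the law of $G$, which is the stated Gaussian law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $\alpha_0=1/2$ and $\alpha_k=K_2(k/b)$ for $k\ge1$. These numbers are bounded and vanish beyond a lag of order $b$. For $H$-valued sequences $y$ and $z$ let
\[
B(y,z)=\frac1n\sum_j\sum_{k\ge0}w_j\alpha_k\,y_j\otimes z_{j-k}.
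\]
Since $b=o(n)$, for large $T$ the nonzero terms involve only indices in $J=\{t:|t-uT|<2C_1n\}$, and $J\subset\{1,\dots,T\}$. With $e_t=X_{t,T}-\bar X_T^{(u)}-X_t$ for $t\in J$, we thus have
\[
\hat c^{(u)}=B(X+e,X+e)+B(X+e,X+e)^*.
\]

(Step 1: nonstationarity and centering.) By \eqref{eq:freeze} and \eqref{eq:mean},
\begin{equation}\label{eq:e}
\max_{t\in J}v_2(e_t)\lesssim h+n^{-1/2}\lesssim n^{-1/2}.
\end{equation}
In $nB(e,X)$ the factor paired with $w_je_j$ is $\sum_k\alpha_kX_{j-k}$. In $nB(X,e)$ the factor paired with $e_l$ is $\sum_k\alpha_kw_{l+k}X_{l+k}$. By Lemma \ref{lem:var}, both factors have $v_2$-norm $O(\sqrt b)$. The Cauchy--Schwarz inequality now gives
\[
E\|B(e,X)\|_{\cS}+E\|B(X,e)\|_{\cS}+E\|B(e,e)\|_{\cS}\lesssim\sqrt{b/n}+b/n\to0.
\]

(Step 2: products of independent factors.) In the term of lag $k$, write $X_j=E_{j-k}X_j+Q_{j-k}X_j$. As $E_jX_j=0$, this gives $B(X,X)=W+\sum_{k\ge0}\alpha_kA_k$, where
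\[
W=\frac1n\sum_{l<j}w_j\alpha_{j-l}\,(E_lX_j)\otimes X_l,\qquad A_k=\frac1n\sum_jw_j\,(Q_{j-k}X_j)\otimes X_{j-k}.
\]
The sum $W$ has $O(nb)$ nonzero coefficients, each of size $O(1/n)$. By Lemma \ref{lem:quad}, $E\|W\|_{\cS}^2\lesssim b/n\to0$.

\smallskip
(Step 3: remainders.) Fix $k$. The variable $V_j=(Q_{j-k}X_j)\otimes X_{j-k}$ is a fixed function of $(\varepsilon_j,\varepsilon_{j-1},\dots)$. It has mean $\Gamma_k$ by \eqref{eq:Gamma}, and $E\|V_j\|_{\cS}\le\delta_kv_2(X_0)$. Hence $E\|A_k-\Gamma_k\|_{\cS}\lesssim\delta_k$, uniformly in $k$ and $T$.

Bounded functions of finitely many coordinates are dense in $L^1$. Given $\eta>0$, we can therefore choose a bounded $V_j'=g(\varepsilon_j,\dots,\varepsilon_{j-r})$ with $E\|V_j-V_j'\|_{\cS}\le\eta$. Lemma \ref{lem:var} applies to $V_j'$ with $\theta_i=0$ for $i>r$. Together with \eqref{eq:riemann}, it shows that $n^{-1}\sum_jw_jV_j'\to EV_0'$ in mean square. Thus $\limsup_TE\|A_k-\Gamma_k\|_{\cS}\lesssim\eta$, and so $E\|A_k-\Gamma_k\|_{\cS}\to0$. By dominated convergence,
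\[
\sum_{k\ge0}|\alpha_k|\,E\|A_k-\Gamma_k\|_{\cS}\to0.
\]

The three steps give $E\|B(X+e,X+e)-\sum_k\alpha_k\Gamma_k\|_{\cS}\to0$, and adding the adjoint proves \eqref{eq:thm3}. If $K_2$ is continuous at zero, then $\sum_{k\ge1}|K_2(k/b)-1|\,\|\Gamma_k\|_{\cS}\to0$ by \eqref{eq:Gamma} and dominated convergence. This proves the remaining assertions.
\end{proof}

\subsection{Proofs for Section \ref{sec:app}}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $\bar\zeta=n^{-1}\sum_{t\in I}w_t\zeta_{t,T}$. By \eqref{eq:riemann} and the Lipschitz property of $\mu$, the deterministic vector
\[
\bar X_T^{(u)}-\mu(u)-\bar\zeta=\frac1n\sum_{t\in I}w_t\{\mu(t/T)-\mu(u)\}+\Big(\frac1n\sum_{t\in I}w_t-1\Big)\mu(u)
\]
has norm $O(h+1/n)$. The first two assertions follow by applying \eqref{eq:mean} and Theorem \ref{thm:2} to $\bar\zeta$. For the last one, note that $e_t=X_{t,T}-\bar X_T^{(u)}-\zeta_t^{(u)}$ satisfies \eqref{eq:e}. This is the only property of $e_t$ used in the proof of Theorem \ref{thm:3}.
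\end{proof}

\section{Auxiliary Lemmas}\label{app:lem}

Both lemmas use only the projections of Section \ref{sec:set} and inequality \eqref{eq:coupling}.

\begin{lemma}\label{lem:var}
Let $Y_t$, $t\in\Z$, be square integrable random elements of a separable Hilbert space. Suppose that $Y_t$ is $\cF_t$-measurable and $v_2(Q_{t-k}Y_t)\le\theta_k$ for all $t$ and all $k\ge0$, where $\sum_k\theta_k<\infty$. Then, for every finitely supported real sequence $(a_t)$,
\[
E\Big\|\sum_ta_t(Y_t-EY_t)\Big\|^2\le2\max_t|a_t|\,\Big(\sum_{k\ge0}\theta_k\Big)\sum_t|a_t|\,v_2(Y_t).
\]
\end{lemma}

\begin{proof}
For $s\le t$, the variable $E_sY_t$ is independent of $Y_s$ and has mean $EY_t$. Hence
\[
|E\langle Y_s-EY_s,Y_t-EY_t\rangle|=|E\langle Y_s,Q_sY_t\rangle|\le v_2(Y_s)\,\theta_{t-s}.
\]
Multiply by $2|a_sa_t|$ and sum over $s\le t$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $X_t=X_t^{(u)}$ be centered and $L^2$-$m$-approximable. For every finitely supported real array $(a_{jl})_{l<j}$,
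\[
E\Big\|\sum_{l<j}a_{jl}\,(E_lX_j)\otimes X_l\Big\|_{\cS}^2\le4\delta_0^2\Big(\sum_{k\ge0}\delta_k\Big)^2\sum_{l<j}a_{jl}^2.
\]
\end{lemma}

\begin{proof}
Put $Z_{jl}=(E_lX_j)\otimes X_l$. Its factors are centered and independent, so it is square integrable. For $s\le l$ and $t\le j$,
\begin{equation}\label{eq:factor}
P_tQ_sZ_{jl}=(P_tE_lX_j)\otimes(Q_sX_l).
\end{equation}
Indeed, $E_lX_j$ depends only on the innovations after time $l$, so $Q_s$ acts on the second factor alone. If $t\ge l$, then $P_t$ acts on the first factor alone. If $t<l$, then both sides vanish, because $E_lX_j$ is centered and independent of $\cF_l$.

The two factors in \eqref{eq:factor} are again independent. Since $P_tE_tX_j=EX_j=0$, the first one equals $E_lP_tQ_tX_j$. By \eqref{eq:coupling},
\[
v_2(P_tQ_sZ_{jl})\le v_2(Q_tX_j)\,v_2(Q_sX_l)\le\delta_{j-t}\,\delta_{l-s}.
\]

Now take two pairs $l<j$ and $l'<j'$, and set $s=\min\{l,l'\}$ and $t=\min\{j,j'\}$. We have $Q_lZ_{jl}=Z_{jl}=P_jZ_{jl}$, and likewise for the second pair. So each of the commuting orthogonal projections $Q_s$ and $P_t$ fixes at least one of $Z_{jl}$ and $Z_{j'l'}$. It follows that
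\[
|E\langle Z_{jl},Z_{j'l'}\rangle_{\cS}|=|E\langle P_tQ_sZ_{jl},P_tQ_sZ_{j'l'}\rangle_{\cS}|\le\delta_0^2\,\delta_{|j-j'|}\,\delta_{|l-l'|}.
\]
Multiply by $|a_{jl}a_{j'l'}|\le(a_{jl}^2+a_{j'l'}^2)/2$ and sum over both pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berkes et~al.(2014)]{BeLiWu14}
Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \textit{Ann. Probab.} \textbf{42}, 794--817.

\bibitem[Bernstein(1927)]{Be27}
Bernstein, S. (1927). Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes. \textit{Math. Ann.} \textbf{97}, 1--59.

\bibitem[Billingsley(1968)]{Bi68}
Billingsley, P. (1968). \textit{Convergence of Probability Measures}. Wiley.

\bibitem[Bosq(2000)]{Bo00}
Bosq, D. (2000). \textit{Linear Processes in Function Spaces}. Springer.

\bibitem[Cerovecki and H\"ormann(2017)]{CeHo17}
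Cerovecki, C. and H\"ormann, S. (2017). On the CLT for discrete Fourier transforms of functional time series. \textit{J. Multivariate Anal.} \textbf{154}, 282--295.

\bibitem[Dahlhaus(1997)]{Da97}
Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. \textit{Ann. Statist.} \textbf{25}, 1--37.

\bibitem[de~Jong and Davidson(2000)]{deDa00}
de Jong, R. M. and Davidson, J. (2000). Consistency of kernel estimators of heteroscedastic and autocorrelated covariance matrices. \textit{Econometrica} \textbf{68}, 407--423.

\bibitem[Gordin(1969)]{Go69}
Gordin, M. I. (1969). The central limit theorem for stationary processes. \textit{Dokl. Akad. Nauk SSSR} \textbf{188}, 739--741.

\bibitem[Heinrichs(2026)]{He26}
Heinrichs, F. (2026). A functional central limit theorem for localized partial sums of non-stationary time series. arXiv:2607.17697.

\bibitem[Heinrichs and Rodr\'iguez(2026)]{HeRo26}
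Heinrichs, F. and Rodr\'iguez, L. A. (2026). A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.

\bibitem[H\"ormann and Kokoszka(2010)]{HoKo10}
H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. \textit{Ann. Statist.} \textbf{38}, 1845--1884.

\bibitem[Horv\'ath and Kokoszka(2012)]{HoKo12}
Horv\'ath, L. and Kokoszka, P. (2012). \textit{Inference for Functional Data with Applications}. Springer.

\bibitem[Horv\'ath et~al.(2013)]{HoKoRe13}
Horv\'ath, L., Kokoszka, P. and Reeder, R. (2013). Estimation of the mean of functional time series and a two-sample problem. \textit{J. R. Stat. Soc. Ser. B} \textbf{75}, 103--122.

\bibitem[Ibragimov(1962)]{Ib62}
Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \textit{Theory Probab. Appl.} \textbf{7}, 349--382.

\bibitem[Klicnarov\'a et~al.(2016)]{KlVoWa16}
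Klicnarov\'a, J., Voln\'y, D. and Wang, Y. (2016). Limit theorems for weighted Bernoulli random fields under Hannan's condition. \textit{Stochastic Process. Appl.} \textbf{126}, 1819--1838.

\bibitem[Kurisu(2021)]{Ku21}
Kurisu, D. (2021). On the estimation of locally stationary functional time series. arXiv:2105.11873.

\bibitem[Liu and Wu(2010)]{LiWu10}
Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. \textit{Econometric Theory} \textbf{26}, 1218--1245.

\bibitem[Mies and Steland(2023)]{MiSt23}
Mies, F. and Steland, A. (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. \textit{Bernoulli} \textbf{29}, 3114--3140.

\bibitem[van~Delft(2020)]{va20}
van Delft, A. (2020). A note on quadratic forms of stationary functional time series under mild conditions. \textit{Stochastic Process. Appl.} \textbf{130}, 4206--4251.

\bibitem[van~Delft and Eichler(2018)]{vaEi18}
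van Delft, A. and Eichler, M. (2018). Locally stationary functional time series. \textit{Electron. J. Stat.} \textbf{12}, 107--170.

\end{thebibliography}

\end{document}
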